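\documentclass[leqno]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,indentfirst}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\mr}{\mathrm{map\mbox{-}rad}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\Ant}{\mathrm{Ant}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Conv}{\mathbf{Conv}}
\newcommand{\NmV}{\mathbf{NmV}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Finite formulas and estimates for mapping radii%
\thanks{Keywords: nonexpansive map, mapping radius, metric graph,
rendezvous number, finitely supported optimal measure.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
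By a theorem of G.\,M.\,Bergman, the mapping radius of a bounded metric
space $X$ in convex subsets of normed spaces is the infimum $\rho(X)$ of
$\sup_x\int d(x,z)\,d\mu(z)$ over finitely supported probability
measures $\mu.$
He asked whether this infimum is attained when $X$ is a finite graph with
arbitrary edge lengths, and whether it can be computed.

Both questions are answered affirmatively.
There is always an optimal measure supported on the vertices and their
antipodes.
For $m$ edges these number at most $(m+2)^2/4,$ and examples show that
quadratically many points can be necessary.
The mapping radius is the value of an explicit linear program of
polynomial size, and is realized in a finite-dimensional space.

For every bounded $X,$ the mapping radius in whole normed spaces is shown
to be at least $(3\rho(X)-\diam(X))/2,$ hence at least $3\rho(X)/4.$
Some open questions are noted.
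\end{abstract}

\section{The definitions, and three examples.}\label{S.intro}

\begin{definition}\label{D.basic}
As in \cite{B}, a nonempty subset $A$ of a metric space $Y$ has
{\em radius} $\rad_Y(A)=\inf_{y\in Y}\sup_{a\in A}d(a,y).$
For a metric space $X$ and a class $\mathbf Y$ of metric spaces,
$\mr(X,\mathbf Y)$ is the supremum of $\rad_Y(f(X))$ over all
$Y\in\mathbf Y$ and all nonexpansive $f:X\to Y.$
We write $\NmV$ for the class of real normed spaces and $\Conv$ for the
class of their convex subsets.

Let $X$ be nonempty and bounded.
The {\em potential} of a finite signed Borel measure $\mu$ on $X$ is
$F_\mu(x)=\int d(x,z)\,d\mu(z).$
We put
\begin{equation}\label{x.rho}
\rho(X)\ =\ \inf_\mu\ \sup_{x\in X}\ F_\mu(x),
\end{equation}
where $\mu$ runs over the finitely supported probability measures.
A Borel probability measure $\mu$ is {\em optimal} if
$F_\mu\leq\rho(X)$ everywhere.

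A {\em graph} will be a finite connected graph with at least one edge,
loops and multiple edges allowed, whose edges have arbitrary positive
real lengths.
All points of all edges belong to it, and it carries the arc-length
metric.
\end{definition}

The main theorem of \cite{B} is the equality in the chain
\begin{equation}\label{x.chain}
\diam(X)/2\ \leq\ \mr(X,\NmV)\ \leq\ \mr(X,\Conv)\ =\ \rho(X)\ \leq\ \diam(X)
\end{equation}
\cite[Corollary~9 and Theorem~11]{B}.
Bergman asks \cite[Question~12]{B} whether every graph has a finitely
supported optimal measure, and whether there is an algorithm to find
one, or at least to evaluate~(\ref{x.rho}).

We will recognize optimal measures by the following standard argument.
A {\em saddle pair} of {\em value} $r$ will mean a pair $(\mu,\nu)$ of
finitely supported probability measures such that
\begin{equation}\label{x.saddle}
F_\mu(x)\ \leq\ r\ \leq\ F_\nu(x)\qquad\text{for all }x\in X.
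\end{equation}

\begin{lemma}\label{L.saddle}
If $\nu$ is a finitely supported probability measure with $F_\nu\geq r$
on $X,$ then $\rho(X)\geq r.$
If $(\mu,\nu)$ is a saddle pair of value $r,$ then $\rho(X)=r;$
moreover, every optimal measure $\mu'$ is carried by the set where
$F_\nu=r,$ and satisfies $F_{\mu'}=r$ on $\supp\,\nu.$
\end{lemma}
\begin{proof}
For any Borel probability measure $\mu',$
\[
r\ \leq\ \int F_\nu\,d\mu'\ =\ \int F_{\mu'}\,d\nu\ \leq\ \sup F_{\mu'}.
\]
This gives the assertions about $\rho(X).$
If $\sup F_{\mu'}\leq r,$ both inequalities are equalities, which gives
the rest.
\end{proof}

For a first example, let $X$ be the $1$-skeleton of the $n$-dimensional
cross polytope $(n\geq2),$ with edges of length~$1.$
This family is proposed for study in \cite[\S2]{B}.
Let $\mu$ be uniform on the vertices, and $\nu$ uniform on the midpoints
of the edges.
Counting, we find that $F_\mu$ is $1$ at vertices and $3/2-1/n$ at
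midpoints, while $F_\nu$ is $3/2-1/n$ at vertices and $2-2/n$ at
midpoints.
Both are affine on half-edges, so $(\mu,\nu)$ is a saddle pair and
$\rho(X)=3/2-1/n.$
For $n=3$ we recover Bergman's value $7/6.$

Next, join two vertices $p,\,q$ by three edges of lengths $a<b<c.$
Let $y$ be the point of the second edge farthest from $p,$ and $y'$ the
point of the third edge farthest from $q.$
Then $d(y,y')=(b+c)/2,$ and every point lies on a shortest path from $y$
to $y'.$
So $(\delta_y+\delta_{y'})/2$ has constant potential, and
$\rho(X)=(b+c)/4$ (cf.\ \cite[Corollary~13]{B}).
No measure on the vertices is optimal, since its potential is $c/2$ at
the middle of the third edge.
But the two points we needed are found from the vertices in a simple way.

Finally, let $X$ be the flat torus $\R^2/\mathbb Z^2.$
Haar measure has a constant potential $r,$ and every $F_\mu,$ for $\mu$
a probability measure, has Haar mean $r.$
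Approximating Haar measure by finitely supported ones, we see that
$\rho(X)=r,$ and that optimal measures have constant potential.
Suppose such a measure $\mu$ had finite support, containing a point $p.$
For $y\neq p,$ the function $d(y,-)$ is near $p$ a minimum of finitely
many smooth functions.
So the one-sided derivative of $F_\mu$ at $p$ along a vector $u$ would
be $\mu(\{p\})\,|u|$ plus a piecewise linear function of $u,$ and could
not vanish identically.
Thus, already in dimension two, the infimum~(\ref{x.rho}) need not be
attained.

We shall see that among graphs the second example is typical
(Theorem~\ref{T.main}), and that the resulting bound on the size of the
support has the right order of growth (Theorem~\ref{T.many}).
In \S\ref{S.NmV} we return to arbitrary bounded spaces, and show that
$\rho(X)$ also gives a lower bound for $\mr(X,\NmV).$

\section{General properties of antipodes.}\label{S.ant}

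In this section and the next, $X$ is a graph with vertex set $V$ and $m$
edges, and $\beta=m-|V|+1.$
At a point not in $V$ there are just two directions in which to move.

\begin{definition}\label{D.ant}
A point $z\in X\setminus V$ is an {\em antipode} of $y\in X$ if
$z\neq y$ and there are shortest paths from $z$ to $y$ leaving $z$ in
both directions.
Let $\Ant(y)$ be the set of these, and
$\Ant(A)=\bigcup_{y\in A}\Ant(y).$
We put
\[
P_1\ =\ V\cup\Ant(V),\qquad P_2\ =\ P_1\cup\Ant(P_1).
\]
\end{definition}

\begin{lemma}\label{L.shape}
Let $y\in X.$\\[3pt]
\textup{(i)} Along the interior of an edge, $d(y,-)$ is piecewise affine.
Its slope jumps by $+2$ at $y$ and by $-2$ at each antipode of $y,$ and
changes nowhere else.\\[3pt]
\textup{(ii)} $|\Ant(y)|\leq\beta.$
Hence $|P_1|\leq|V|(1+\beta)\leq(m+2)^2/4,$ and
$|P_2|\leq|V|(1+\beta+\beta^2).$
\end{lemma}
\begin{proof}
Make $y$ a vertex, if it is not one, by subdividing its edge.
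This does not change $\beta.$
On an edge of the resulting graph, of length $\ell$ and running from $a$
to $b,$ the point at arc-length $s$ from $a$ has distance
\begin{equation}\label{x.min}
\min\,(\,d(y,a)+s,\ \ d(y,b)+\ell-s\,)
\end{equation}
from $y.$
For $0<s<\ell$ it is an antipode of $y$ exactly when the two terms
agree.
This proves~(i), and shows that each of these edges has at most one
antipode.

A shortest path from $y$ cannot pass through an antipode, since that is
a strict local maximum of $d(y,-).$
So if we delete the edges containing antipodes, all vertices remain
connected to $y.$
There are therefore at most $\beta$ such edges.
For the bound $(m+2)^2/4,$ note that $|V|+(1+\beta)=m+2.$
\end{proof}

Iterating $\Ant$ can go on producing new points.
What will let us stop early is that the relation is symmetric, except
where a vertex is responsible for it.

\begin{lemma}\label{L.recip}
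If $z\in\Ant(y)$ and $z\notin P_1,$ then $y\notin V$ and $y\in\Ant(z).$
\end{lemma}
\begin{proof}
That $y\notin V$ is immediate.
Take two shortest paths from $y$ to $z$ which arrive from opposite sides.
If $y\notin\Ant(z),$ they leave $y$ in the same direction.
They then coincide until they end or reach a vertex, and as they are
distinct, they reach a vertex $v.$
Their remaining parts are shortest paths from $v$ to $z$ arriving from
opposite sides.
So $z\in\Ant(v)\subseteq P_1,$ a contradiction.
\end{proof}

We will also need to vary the edge lengths.
Given a sequence of systems of lengths converging to the given one,
identify the corresponding graphs with $X$ by maps affine on each edge.
Their metrics $d_k$ then converge uniformly to $d.$
Write $\Ant_k,$ $P_1^k,$ $P_2^k$ for the sets defined using $d_k.$

\begin{lemma}\label{L.limit}
For $i=1,2,$ the limit of a convergent sequence of points $z_k\in P_i^k$
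lies in $P_i.$
\end{lemma}
\begin{proof}
We first show that if $z_k\in\Ant_k(y_k),$ $y_k\to y,$ and
$z_k\to z\notin V,$ then $z\in\Ant(y).$
Fix $h$ with $0<2h<d(z,V).$
For large $k$ we have $d_k(z_k,V)>h.$
Two shortest paths from $z_k$ to $y_k$ which start in opposite
directions cannot both stay in the open edge containing $z_k,$ so their
common length exceeds $h.$
Hence the two points $z_k^\pm$ at arc-length $h$ from $z_k$ along that
edge satisfy $d_k(z_k^\pm,y_k)=d_k(z_k,y_k)-h.$
In the limit, $d(z^\pm,y)=d(z,y)-h,$ so $z\in\Ant(y).$

Passing to subsequences, we get the case $i=1$ by taking for $y_k$ a
fixed vertex, and then the case $i=2$ by taking $y_k\in P_1^k.$
\end{proof}

\section{Realizability by finitely supported measures.}\label{S.main}

\begin{theorem}\label{T.main}
Every graph $X$ has a saddle pair $(\mu,\nu)$ with
$\supp\,\mu\subseteq P_1$ and $\supp\,\nu\subseteq P_2.$

In particular, the infimum~\textup{(\ref{x.rho})} is attained by a
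measure supported on at most $(m+2)^2/4$ points, and
\[
\mr(X,\Conv)\ =\ \mr(P_2,\Conv),
\]
where the finite set $P_2$ has the metric induced from $X.$
\end{theorem}
\begin{proof}
The second paragraph follows from the first, by
Lemma~\ref{L.shape}(ii), and by Lemma~\ref{L.saddle}
and~(\ref{x.chain}) applied to both $X$ and $P_2.$

We begin with the case of rational edge lengths.
Rescale so that all are even integers, and let $\Gamma$ be the finite
set of points at integer distance from $V.$
This is the vertex set of a bipartite graph with edges of length~$1.$
By parity, (\ref{x.min}) shows that the antipodes of a point of $\Gamma$
lie in $\Gamma.$
So the potential of a measure on $\Gamma$ is affine between neighboring
points of $\Gamma,$ and it is enough to check~(\ref{x.saddle}) on
$\Gamma.$

By von Neumann's minimax theorem, there is an $r$ for which the sets
\[
\mathcal M=\{\mu\mid F_\mu\leq r\text{ on }\Gamma\},\qquad
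\mathcal N=\{\nu\mid F_\nu\geq r\text{ on }\Gamma\}
\]
of probability measures on $\Gamma$ are both nonempty.
They are compact.
Let $Q$ be the function given on each edge, parametrized by $[0,\ell],$
by $Q(s)=s(\ell-s).$
Choose $\mu\in\mathcal M$ minimizing $\int Q\,d\mu,$ and
$\nu\in\mathcal N$ minimizing $\int Q\,d\nu.$
We shall show that these have the required supports.

For $z\in\Gamma\setminus V,$ with neighbors $z^+,\,z^-$ in $\Gamma,$ let
\[
\sigma_z\ =\ \delta_{z^+}+\delta_{z^-}-2\delta_z,\qquad
B_z\ =\ \{y\in\Gamma\mid z\in\Ant(y)\}.
\]
Note that $z\notin B_z,$ that $\sigma_z$ has total mass $0,$ and that
$\int Q\,d\sigma_z=-2.$
Write $\one_z$ and $\one_B$ for indicator functions.
By Lemma~\ref{L.shape}(i),
\begin{equation}\label{x.spread}
F_{\sigma_z}\ =\ 2\,(\one_z-\one_{B_z})\quad\text{on }\Gamma.
\end{equation}
Integrating against any measure $\lambda$ on $\Gamma,$ we get
\begin{equation}\label{x.second}
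F_\lambda(z^+)+F_\lambda(z^-)-2F_\lambda(z)\ =\ 2\,(\lambda(z)-\lambda(B_z)).
\end{equation}
Lemma~\ref{L.recip} now reads
\begin{equation}\label{x.recip}
\text{if $z\notin P_1$ and $y\in B_z,$ then $y\notin V$ and $z\in B_y.$}
\end{equation}

Suppose $\mu(z)>0$ for some $z\notin P_1.$
If $\mu(B_z)=0,$ then~(\ref{x.second}) gives $F_\mu(z)<r.$
By~(\ref{x.spread}), adding a positive multiple of $\sigma_z$ raises the
potential at no point of $\Gamma$ but $z.$
So $\mu+\varepsilon\sigma_z\in\mathcal M$ for small $\varepsilon>0,$
contrary to the choice of $\mu.$
Otherwise, take $y\in B_z$ with $\mu(y)>0.$
By~(\ref{x.recip}), $\sigma_y$ is defined and $z\in B_y,$ so
\[
F_{\sigma_z+\sigma_y}\ =\ 2\,(\one_z-\one_{B_y})+2\,(\one_y-\one_{B_z})
\ \leq\ 0.
\]
Hence $\mu+\varepsilon(\sigma_z+\sigma_y)\in\mathcal M$ for small
$\varepsilon>0,$ again a contradiction.
Thus $\supp\,\mu\subseteq P_1.$

Turning to $\nu,$ let $T=\{y\in\Gamma\mid F_\nu(y)=r\}.$
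As $F_\nu$ is minimal on $T,$ (\ref{x.second}) gives
\begin{equation}\label{x.tight}
\nu(y)\ \geq\ \nu(B_y)\qquad(y\in T\setminus V).
\end{equation}
Suppose $\nu(x)>0$ for some $x\notin P_2,$ and let $Y=B_x\cap T,$ which
may be empty.
Consider any $y\in Y.$
We have $y\notin P_1,$ since otherwise $x$ would lie in $P_2.$
By~(\ref{x.recip}), $x\in B_y,$ so~(\ref{x.tight}) gives
\begin{equation}\label{x.heavy}
\nu(y)\ \geq\ \nu(x)\ >\ 0.
\end{equation}
I claim that $B_y$ contains no point $u\in T$ other than $x.$
For by~(\ref{x.recip}), such a $u$ would satisfy $u\notin V$ and
$y\in B_u,$ and two applications of~(\ref{x.tight}) would give
$\nu(u)\geq\nu(y)\geq\nu(u)+\nu(x),$ which is absurd.

Now put $\sigma=\sigma_x+\sum_{y\in Y}\sigma_y.$
By~(\ref{x.spread}) and the claim, on $T\setminus\{x\}$ we have
$F_\sigma=2(\one_Y-\one_{B_x})=0.$
If $x$ itself lies in $T,$ then~(\ref{x.tight}) and~(\ref{x.heavy}) give
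$\nu(x)\geq\nu(Y)\geq|Y|\,\nu(x).$
So in that case $|Y|\leq1,$ and $F_\sigma(x)=2(1-|Y|)\geq0.$
Thus $F_\sigma\geq0$ on $T,$ while $F_\nu>r$ on the rest of the finite
set $\Gamma.$
Also, by~(\ref{x.heavy}), $\sigma$ has negative mass only at points
where $\nu$ has positive mass.
Hence $\nu+\varepsilon\sigma\in\mathcal N$ for small $\varepsilon>0,$
contrary to the choice of $\nu.$
Thus $\supp\,\nu\subseteq P_2.$

Finally, approximate arbitrary edge lengths by rational ones, and let
$(\mu_k,\nu_k)$ be the saddle pairs just found, of values $r_k.$
By Lemma~\ref{L.shape}(ii), the sizes of their supports are bounded
independently of $k.$
So along a subsequence, the positions and weights of the atoms converge,
and so do the $r_k.$
Since $d_k\to d$ uniformly, the limit measures satisfy~(\ref{x.saddle}).
By Lemma~\ref{L.limit} they are supported in $P_1$ and $P_2$
respectively.
\end{proof}

This answers the first half of Bergman's question.
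The grid $\Gamma,$ which may be enormous, has disappeared from the
statement, and so we get an efficient answer to the second half.

\begin{corollary}\label{C.LP}
For a graph $X,$ the number $\mr(X,\Conv)$ is the value of the linear
program
\begin{equation}\label{x.LP}
\begin{gathered}
\text{minimize $t,$ subject to}\quad
c_z\geq0\ \ (z\in P_1),\quad\sum_{z\in P_1}c_z=1,\\
\sum_{z\in P_1}c_z\,d(x,z)\ \leq\ t\quad(x\in P_2),
\end{gathered}
\end{equation}
and every solution gives an optimal measure $\sum c_z\delta_z.$

Hence this mapping radius lies in the field generated by the edge
lengths, and it can be found, together with an optimal measure, by
finitely many arithmetic operations and comparisons.
For rational lengths written in binary, this can be done in polynomial
time.
\end{corollary}
\begin{proof}
If $\mu$ is supported in $P_1,$ then by Lemma~\ref{L.shape}(i), $F_\mu$
is affine on each of the intervals making up $X\setminus P_2.$
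So the last line of~(\ref{x.LP}) is equivalent to $F_\mu\leq t$ on all
of $X,$ and Theorem~\ref{T.main} gives the first assertion.

The program has $O(m^2)$ variables and $O(m^3)$ constraints.
Its coefficients come from shortest-path computations, together with two
rounds of solving for equality in~(\ref{x.min}).
So they are rational linear combinations of the edge lengths, and in the
rational case they are computed in polynomial time.
It remains to recall that the simplex method works over any ordered
field, and that rational linear programs can be solved in polynomial
time (Khachiyan's theorem; see \cite[Chapter~13]{Sch}).
\end{proof}

The other member of the saddle pair shows that the supremum which
defines the mapping radius is attained as well.

\begin{corollary}\label{C.fd}
For every graph $X,$ there are an integer $k\leq|P_2|,$ a closed
half-space $C$ of $\R^k$ with the $\sup$ norm, and a nonexpansive map
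$f:X\to C,$ such that $\rad_C(f(X))=\mr(X,\Conv).$
\end{corollary}
\begin{proof}
Write the measure $\nu$ of the theorem as $\sum_{i=1}^k c_i\delta_{x_i}.$
Let $f(z)=(d(x_i,z))_i$ and $C=\{u\mid\sum c_iu_i\geq\rho(X)\}.$
Then $f(X)\subseteq C$ because $F_\nu\geq\rho(X).$
Each $u\in C$ has some coordinate $u_i\geq\rho(X),$ and the $i$th
coordinate of $f(x_i)$ is $0.$
So $\rad_C(f(X))\geq\rho(X),$ and~(\ref{x.chain}) gives equality.
\end{proof}

\section{Some graphs that need many points.}\label{S.many}

One might hope that a few points on each edge would always suffice.
They do not.

\begin{theorem}\label{T.many}
For every $n\geq2$ there is a graph with $10n+15$ edges on which every
optimal measure has at least $n\lfloor n/2\rfloor$ points in its support.
\end{theorem}
\begin{proof}
We will build a graph $G,$ choose two measures on it, and attach pendant
edges so as to get a saddle pair.
Lemma~\ref{L.saddle} will then constrain all optimal measures.

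Let $K>n^2(n+1)$ be large, as specified below.
The index $t$ will run over $\{1,2\},$ the indices $i,\,l$ over
$\{0,\dots,n\},$ and $j,\,j'$ over $\{1,\dots,n\}.$
Take vertices
\[
a_t,\quad a'_t,\quad v_i,\quad b'_t,\quad b_t\qquad
\text{of heights}\qquad 0,\quad K,\quad 2K+i,\quad 4K,\quad 10K,
\]
and $n$ disjoint edges $E_j=\{z_j(s)\mid0\leq s\leq n\},$ where $z_j(s)$
has height $8K-s.$
Add all the edges
\[
a_ta'_t,\qquad a'_tv_i,\qquad v_ib'_t,\qquad b'_tb_t,\qquad
a_tz_j(n),\qquad z_j(0)b_t.
\]
Give each edge as length the difference between the heights of its ends,
and extend the height $h$ affinely along edges.
The resulting graph $G$ has $9n+8$ edges.
Put $E=\bigcup E_j$ and $M=E\cup\{v_0,\dots,v_n\}.$

Paths along which $h$ is monotone are shortest.
A path from $E_j$ to another $E_{j'},$ or to any of $a'_t,\,v_i,\,b'_t,$
must pass through some $a_t$ or $b_t,$ and a path between distinct $v_i$
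must pass through some $a'_t$ or $b'_t.$
Hence we have the following distances, where $[i\neq l]$ is $1$ if
$i\neq l$ and $0$ otherwise.
\begin{equation}\label{x.table}
\begin{array}{c|ccccc}
 &a_t&b_t&a'_t&b'_t&v_i\\ \hline
z_j(s)&8K-s&2K+s&9K-s&8K+s&10K-|s-i|\\
v_l&2K+l&8K-l&K+l&2K-l&[i\neq l](2K+i+l)
\end{array}
\end{equation}
Moreover, $d(z_j(s),z_{j'}(s'))$ is $|s-s'|$ if $j=j',$ and $4K+s+s'$
otherwise.

As first approximations to our two measures, let
\[
\mu_0=(\delta_{v_0}+\delta_{v_n})/2,\qquad
\nu_0=(\delta_{a_1}+\delta_{a_2}+\delta_{b_1}+\delta_{b_2})/4.
\]
On $E$ we have $F_{\mu_0}=10K-n/2.$
On the edges $a_tz_j(n)$ we have $F_{\mu_0}\leq h+2K+n/2,$ on the edges
$z_j(0)b_t$ we have $F_{\mu_0}\leq18K-h-n/2,$ and on the remaining edges
$F_{\mu_0}\leq8K.$
So $F_{\mu_0}$ is maximal exactly on $E.$
Also $F_{\nu_0}\geq5K,$ with equality exactly at the points joined by
monotone paths to all four of $a_1,a_2,b_1,b_2.$
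So $F_{\nu_0}$ is minimal exactly on $M.$

These properties survive suitable perturbations.
Indeed, if a continuous piecewise affine function $F$ on $G$ is minimal
exactly on a set $A,$ then $F-\min F\geq c\,d(-,A)$ for some $c>0.$
Hence for any Lipschitz function $F'$ which is constant on $A,$ and all
small $\varepsilon,$ the function $F+\varepsilon F'$ is again minimal
exactly on $A.$
The same holds for maxima.

Let $\omega_i=\delta_{v_i}+\sum_j\delta_{z_j(i)}.$
The terms $|s-i|$ cancel in its potential on $E,$ leaving
\[
F_{\omega_i}(z_j(s))\ =\ 10K+(n-1)(4K+s+i).
\]
Hence the potential of
\[
\mu_1\ =\ \sum_{0<i<n}\omega_i+\frac{(n-1)^2}{2}\,(\delta_{v_0}-\delta_{v_n})
\]
is constant on $E.$
So is that of $\tau_i=\omega_i+\frac{n-1}{2}(\delta_{a_1}-\delta_{b_1}),$
with value $10K+(n-1)(7K+i).$
By~(\ref{x.table}), $F_{\tau_i}(v_l)$ exceeds this value by
\[
m_{li}\ =\ [i\neq l](2K+i+l)-n|l-i|+(n-1)(l-i).
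\]
The potential of $\delta_{a'_1}+\delta_{b'_1}$ is $17K$ on $E$ and $3K$
at each $v_l.$
Therefore
\[
\nu_1\ =\ \delta_{a'_1}+\delta_{b'_1}+\sum_i c_i\tau_i
\]
has constant potential on $M$ provided $\sum_im_{li}c_i=14K$ for all $l.$
As $K\to\infty,$ the matrix $(m_{li}/K)$ tends to the invertible matrix
$(2[i\neq l]).$
So for large $K$ this system has a solution, and each $c_i$ tends to
$7/n.$
Fix $K$ large enough that all $c_i>0.$

Now take $\varepsilon>0$ small, and let $\mu$ and $\nu$ be
$\mu_0+\varepsilon\mu_1$ and $\nu_0+\varepsilon\nu_1,$ each divided by
its total mass.
These are probability measures.
The function $F_\mu$ is maximal exactly on $E,$ say with value $r,$ and
$F_\nu$ is minimal exactly on $M.$
The measure $\mu$ is supported in $M,$ and $\mu(z_j(i))>0$ for $0<i<n.$
All atoms of $\nu$ have mass $<1/2,$ and its support consists of all the
$z_j(i)$ together with the set
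\[
Y\ =\ \{a_1,\,a_2,\,b_1,\,b_2,\,a'_1,\,b'_1,\,v_0,\dots,v_n\}.
\]

Form $X$ by attaching at each $y\in Y$ a pendant edge of length
$r-F_\mu(y)>0,$ with free end $y^*.$
Then $X$ has $10n+15$ edges.
Let $\nu^*$ be obtained from $\nu$ by moving the mass at each $y$ to
$y^*.$
On $X$ we have $F_\mu\leq r,$ with equality on $\supp\,\nu^*.$
The function $F_{\nu^*}$ differs from $F_\nu$ by a constant on $G,$ and
increases outward along the pendant edge at $y$ with slope
$1-2\nu(y)>0.$
So it is minimal exactly on $M,$ and its minimum is
$\int F_{\nu^*}\,d\mu=\int F_\mu\,d\nu^*=r.$
Thus $(\mu,\nu^*)$ is a saddle pair on $X.$

Let $\mu'$ be any optimal measure on $X,$ and $\eta=\mu'-\mu.$
By Lemma~\ref{L.saddle}, $\eta$ is carried by $M,$ and $F_\eta=0$ on
$\supp\,\nu^*.$
Since $\eta$ has total mass $0,$ we have $F_\eta(y)=F_\eta(y^*)$ for
$y\in Y.$
So $F_\eta=0$ on $\supp\,\nu.$
Put
\[
x_i=\eta(\{v_i\}),\qquad
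w_{ji}=\int_{E_j}\max(0,\,1-|s-i|)\,d\eta,\qquad w_i=\sum_jw_{ji},
\]
and $\bar\eta=\sum x_i\delta_{v_i}+\sum w_{ji}\delta_{z_j(i)}.$
The distance from any point of $\supp\,\nu$ is affine on each $E_j$
between consecutive integers.
So $\bar\eta$ also has total mass $0$ and potential $0$ on $\supp\,\nu.$
As $F_{\bar\eta}$ is itself affine on those unit segments, it vanishes on
all of $E.$

The function $d(a_1,-)-d(a'_1,-)$ is $K$ at each $v_i$ and $-K$ on $E.$
Hence $\sum x_i=\sum w_i,$ and since the total mass is $0,$ both sums are
$0.$
The slope of $F_{\bar\eta}$ along $E_j$ jumps at $z_j(i)$ by
$2(w_{ji}-x_i),$ so
\begin{equation}\label{x.wx}
w_{ji}\ =\ x_i\qquad(0<i<n).
\end{equation}
Thus $u_i=w_i-nx_i$ is $0$ for $0<i<n,$ and $u_0+u_n=0.$
Further, $\sum_jF_{\bar\eta}(z_j(s))$ is a constant plus
$\sum_iu_i|s-i|,$ so $u_0-u_n=0.$
Hence $w_i=nx_i$ for all $i.$
The equation $F_{\bar\eta}(v_l)=0$ now becomes
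\[
(2K+2l)\,x_l\ =\ \sum_i\,(i-n|l-i|)\,x_i.
\]
Choosing $l$ with $|x_l|$ maximal, we get $2K|x_l|\leq n^2(n+1)|x_l|.$
So all $x_i$ are $0.$

By~(\ref{x.wx}), for $0<i<n$ the function $\max(0,1-|s-i|)$ on $E_j$
therefore has the same integral against $\mu'$ as against $\mu,$ namely
$\mu(z_j(i))>0.$
So $\supp\,\mu'$ meets each of the arcs $\{z_j(s)\mid i-1<s<i+1\}.$
Taking $i$ odd, we have $n\lfloor n/2\rfloor$ disjoint such arcs.
\end{proof}

Subdividing edges does not change the metric space, so we may raise the
number of edges at will.
Thus the least number of points that suffices for all graphs with $m$
edges lies between $(1/200-o(1))\,m^2$ and $(m+2)^2/4.$

\section{From convex sets to normed spaces.}\label{S.NmV}

Let $X$ now be any nonempty bounded metric space, and write
\[
D=\diam(X),\qquad\rho=\rho(X),\qquad R=\mr(X,\NmV).
\]
Bergman gives a seven-point space with $\rho/R=16/15$
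\cite[\S\S3 and~6]{B}, so his formula does not compute $R.$
In the other direction, (\ref{x.chain}) gives only $\rho\leq2R.$
He asks more generally what relations hold among these numbers
\cite[Question~17]{B}.
Here is one.

\begin{theorem}\label{T.NmV}
For every nonempty bounded metric space,
\begin{equation}\label{x.32}
D-\rho\ \leq\ D-R\ \leq\ \tfrac32\,(D-\rho).
\end{equation}
Consequently $R\leq\rho\leq\frac43R,$ and $R=D$ if and only if $\rho=D.$
\end{theorem}
\begin{proof}
The first inequality is in~(\ref{x.chain}).
The second says that $3\rho\leq2R+D,$ and the consequences follow because
$D\leq2R.$
To prove it, we show that $R\geq D-3p/2$ for every $p>D-\rho.$
Rescaling, we may take $p=1.$

In the space $\ell^\infty(X)$ of bounded functions, the potentials of
finitely supported probability measures form a convex set, disjoint from
the open convex set $\{u\mid\sup u<\rho\}.$
Let $L$ be a nonzero bounded linear functional whose values on the
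former set are at least its values on the latter.
As the latter is closed under subtracting nonnegative functions, $L$ is
positive.
Normalizing so that $L(1)=1,$ we get $L(d(z,-))\geq\rho$ for all $z.$
So each function $w_z=D-d(z,-)$ belongs to the convex set
\[
W\ =\ \{w\in\ell^\infty(X)\mid w\geq0,\ L(w)\leq1\}.
\]
We shall construct a nonexpansive map $g:W\to\ell^\infty(X)$ such that
\begin{equation}\label{x.g}
g(w)\geq w\quad\text{and}\quad L(g(w))=3/2\qquad(w\in W).
\end{equation}
This will suffice.
For then $f(z)=g(w_z)-3/2$ defines a nonexpansive map of $X$ into the
normed space $\ker L.$
Every $y\in\ker L$ has $\inf y\leq0,$ so evaluating $f(z)-y$ at $z$ gives
\[
\sup_z\|f(z)-y\|\ \geq\ \sup_z\,(D-3/2-y(z))\ \geq\ D-3/2.
\]

Let $H(u)$ be $0$ for $u\leq0,$ $u^2/4$ for $0\leq u\leq2,$ and $u-1$ for
$u\geq2.$
Its derivative $H'$ is Lipschitz, with values in $[0,1].$
For $w\in W$ consider the equation in the real variable $t,$
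\begin{equation}\label{x.t}
L(w+H(t-w))\ =\ 3/2.
\end{equation}
The left side is a nondecreasing $C^1$ function of $t,$ with derivative
$L(H'(t-w)).$
It is $\leq1$ at $t=0$ and tends to infinity, so there is a solution.
I claim that at any solution,
\begin{equation}\label{x.half}
L(H'(t-w))\ \geq\ 1/2.
\end{equation}
If $t\geq2,$ this holds because $H'(t-w)\geq1-w/2.$
If $t\leq2,$ we use the inequality $H'(u)\geq H(u),$ valid for $u\leq2,$
to get $L(H'(t-w))\geq3/2-L(w)\geq1/2.$
In particular, (\ref{x.t}) has a unique solution $t(w).$

Let $w$ move in $W$ along a segment, with velocity $v.$
By~(\ref{x.half}) and the implicit function theorem, $t(w)$ is
differentiable along the segment, with derivative
\[
-\,\frac{L\big((1-H'(t-w))\,v\big)}{L(H'(t-w))}.
\]
By~(\ref{x.half}) again, this has absolute value at most $\|v\|.$
So $t:W\to\R$ is nonexpansive.
The function $(a,t)\mapsto a+H(t-a)$ is nonexpansive on $\R^2$ with the
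$\sup$ norm, since its partial derivatives are nonnegative and have
sum~$1.$
Hence $g(w)=w+H(t(w)-w)$ is nonexpansive, and it satisfies~(\ref{x.g}).
\end{proof}

I have not determined the best constants in this theorem, but the next
result limits how far they can be improved.

\begin{proposition}\label{P.lower}
There is a finite metric space with $D-R>1.39\,(D-\rho),$ and there is
one with $\rho>\frac87R.$
\end{proposition}
\begin{proof}
Fix an integer $T\geq1$ and a real $\theta>0,$ and put $S=2T+1$ and
$q=\theta/(1+\theta).$
Let $\xi$ be a random element of $\{1,3,\dots,S\}$ with
$\Pr(\xi\leq2k+1)=q^{T-k}$ for $0\leq k\leq T.$
Its mean is $p=S-2\theta(1-q^T).$
The probabilities $\lambda_k=\Pr(\xi=k)$ $(k$ odd$)$ satisfy
\begin{equation}\label{x.lambda}
\lambda_1=\theta\lambda_3,\qquad
(1+\theta)\lambda_k=\theta\lambda_{k+2}\ \ (1<k<S),\qquad
(1+\theta)\lambda_S=1.
\end{equation}

For $n\geq2S,$ let $W_0$ consist of the elements of $\{0,\dots,S\}^n$
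whose coordinates have average $\leq p+1,$ under the $\sup$ metric.
Form $X$ by adjoining points $x_1,\dots,x_n,$ with
$d(x_i,w)=2S-w_i$ for $w\in W_0,$ and $d(x_i,x_j)=2S$ for $i\neq j.$
This is a metric space of diameter $D=2S.$
Applying Lemma~\ref{L.saddle} to the uniform measure on the $x_i,$ we get
$\rho\geq2S-p-1.$

Let $f$ be a nonexpansive map of $X$ into a normed space.
Extend it to the rest of $\{0,\dots,S\}^n$ by the constant value $f(0).$
Let $w$ have independent coordinates distributed like $\xi,$ let $w-1$
denote the result of lowering each coordinate by $1,$ and consider the
point
\[
c\ =\ (1+\theta)\,\mathbb E f(w)-\theta\,\mathbb E f(w-1).
\]
Fix $i,$ and let $A_k$ and $A'_k$ be the expectations of $f(w)$ and
$f(w-1)$ conditional on $w_i=k.$
By~(\ref{x.lambda}),
\[
c-A_S\ =\ \theta\lambda_1(A_1-A'_1)
+\theta\sum_{k<S}\lambda_{k+2}(A_k-A'_{k+2}).
\]
Using the same values of the other coordinates in both terms, we can
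write each difference on the right as the expected difference of $f$ at
two points at distance $1.$
By the law of large numbers, those points lie in $W_0$ with probability
tending to $1$ as $n\to\infty.$
So $\|c-A_S\|\leq\theta+o(1),$ uniformly in $f$ and $i.$
Likewise $\|A_S-f(x_i)\|\leq S+o(1).$
Also $\|A_S-f(u)\|\leq S$ for $u\in W_0,$ since $W_0$ has diameter
$\leq S.$
Thus $R\leq S+\theta+o(1).$

Let $n\to\infty,$ and then $T\to\infty.$
With $\theta=4T/5,$ the resulting lower bound for $(D-R)/(D-\rho)$ tends
to $3/(1+4e^{-5/4})=1.397\ldots$
With $\theta=T/2,$ the lower bound for $\rho/R$ tends to
$2(3-e^{-2})/5=1.145\ldots,$ which exceeds $8/7.$
\end{proof}

So we ask

\begin{question}\label{Q.const}
Where in $[1.39,\,3/2]$ is the best constant in~\textup{(\ref{x.32})}?
Where in $[8/7,\,4/3]$ is the supremum of $\rho/R$?
\end{question}

\section{Related literature (and one more question).}\label{S.cite}

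The closest earlier work is \cite{B}, from which the formula
$\mr(X,\Conv)=\rho(X)$ and the questions treated here are taken.
The map in Corollary~\ref{C.fd} is a finite-dimensional version of the
embedding used there, and the map in Theorem~\ref{T.NmV} is a nonlinear
correction of it.
The device of choosing, among all minimizers, one that minimizes a
second quantity also appears in \cite[Proposition~24]{B}, for a
transportation problem.
The function $H$ is a one-sided form of Huber's loss function
\cite{Hub}.

For compact connected $X,$ the number $\rho(X)$ is the {\em rendezvous
number} of Gross \cite{G}.
Its description as the value of a two-person game, and the existence of
optimal Borel measures, are classical; see \cite{CMY}, \cite{FR} and
\cite{Th}.
The existence argument is by compactness and says nothing about
supports.
The recent papers \cite{F} and \cite{St} study the related measures for
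curves and surfaces in Euclidean space, and \cite{St} observes that the
rendezvous number is known exactly in only a few cases.
Corollary~\ref{C.LP} determines it for all graphs.

The set $P_1$ is familiar in the theory of facility location on networks.
For a fixed measure on the vertices, the potential is minimized at a
vertex (Hakimi \cite{Hak}), and is maximized at a vertex or at a
``bottleneck point'', which is our antipode of a vertex (Church and
Garfinkel \cite{CG}).
See \cite{HGC} for many results of this type.
Those two facts follow from Lemma~\ref{L.shape}(i), and the second is in
effect used in Corollary~\ref{C.LP}.
They concern the choice of one point against a given measure.
In Theorem~\ref{T.main} both measures range over the whole graph, and
moving the mass of either creates new critical points for the other.
I know of no earlier answer to either half of \cite[Question~12]{B}.

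Bergman also expresses $\mr(X,\NmV)$ as an infimum, over finitely
supported {\em signed} measures $\mu$ of total mass~$1,$ of
$\sup_x\|\mu-\delta_x\|,$ where the norm is that of the Arens-Eells space
\cite[\S6]{B}.
For recent work on that norm for graphs, see \cite{SV}.
Our proof of Theorem~\ref{T.main} rests on Lemma~\ref{L.recip}, for which
I see no counterpart in that setting.

\begin{question}\label{Q.signed}
When $X$ is a graph, is the infimum giving $\mr(X,\NmV)$ attained by a
signed measure of finite support?
Can it be computed in polynomial time?
\end{question}

\end{document}
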